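\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{\Large A Quasi-Polynomial Bound for \\ Coloring Outerstring Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{outerstring graph} is the intersection graph of curves that lie in a half-plane and start on its boundary. We prove that every outerstring graph with clique number $\omega$ has chromatic number at most $\omega^{O(\log\omega)}$. The best published bound, due to Rok and Walczak [SIAM J. Discrete Math. 2019], is doubly exponential. Bounds of the same form follow for grounded segment graphs and for unit segment graphs. For grounded segment graphs, Davies, Krawczyk, McCarty and Walczak [Discrete Comput. Geom. 2023] conjectured a polynomial bound. We do not settle their conjecture, but we prove it up to a logarithmic factor in the exponent.
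\end{abstract}

\section{Introduction}

A curve is \emph{grounded} if it starts on the $x$-axis and otherwise lies above it. An \emph{outerstring graph} has a finite family of grounded curves as its vertices, two of them being adjacent when they meet. Circle graphs, cocomparability graphs, interval filament graphs and intersection graphs of grounded segments are all outerstring graphs. A class of graphs is \emph{$\chi$-bounded} if the chromatic number $\chi$ of its members is bounded by a function of their clique number $\omega$.

Gy\'arf\'as~\cite{Gya} showed in 1985 that circle graphs are $\chi$-bounded. This was extended to larger classes of grounded objects by McGuinness~\cite{McG}, by Suk~\cite{Suk}, and by Laso\'n, Micek, Pawlik and Walczak~\cite{LMPW}. Rok and Walczak~\cite{RW} finally proved it for all outerstring graphs, with the bound $2^{O(2^{\omega(\omega-1)/2})}$. A doubly exponential bound is still the one quoted in recent work~\cite{FHS}, while the best known lower bound is $\binom{\omega+1}{2}$~\cite{KW}. Davies, Krawczyk, McCarty and Walczak~\cite{DKMW} list polynomial $\chi$-boundedness of outerstring graphs as open. They conjecture it for grounded segments, where the known bound is also doubly exponential.

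We show that outerstring graphs satisfy $\chi\le\omega^{O(\log\omega)}$. The curves may have any shape and may cross any number of times. The only results that the proof takes from elsewhere are the Jordan curve theorem and Dilworth's theorem.

\subparagraph{Related Work.}
Davies and McCarty~\cite{DM} gave the first polynomial bound for circle graphs, and Davies~\cite{Dav} improved it to the optimal $O(\omega\log\omega)$. Polynomial bounds are also known for interval filament graphs~\cite{KW,DM} and for grounded L-graphs~\cite{DKMW}. These proofs cut the representation along carefully chosen curves, so that the objects meeting each cut are easy to color. Finding such cuts for more general shapes is identified in~\cite{DKMW} as the main obstacle. In general, $\chi$-boundedness implies no particular rate of growth~\cite{BDW}. Scott, Seymour and Spirkl~\cite{SSS} obtained a quasi-polynomial bound for $P_5$-free graphs, also from a recurrence that reduces $\omega$ by a constant factor. Tomon~\cite{Tom} proved that string graphs contain cliques or independent sets of polynomial size.

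We use several known ideas. Cutting the ground into intervals of prescribed chromatic number goes back to McGuinness~\cite{McG}, and paying $\log k$ palettes for $k$ cuts is due to Davies and McCarty~\cite{DM}. Truncating curves to obtain a partial order is standard, see~\cite{FP}. The exchange rule in Subsection~\ref{sub:labels} is that of Felsner's on-line chain partitioning algorithm~\cite{Fel}, in the form given by Agarwal and Garg~\cite{AG}. Krawczyk and Walczak~\cite{KW} brought that algorithm into geometric coloring. The dichotomy that one of two mutually crossing families must be simple, which appears in Lemma~\ref{lem:trace}, is used for $3$-coloring circle graphs in~\cite{EGLS}.

\subparagraph{Proof Overview.}
Order the curves by their starting points. Let $f$ bound the chromatic number of outerstring graphs with clique number at most $3\omega/4$, and informally call a set \emph{small} if its chromatic number is at most about $\omega^{O(1)}f$. Our aim is to show that the whole graph is small. Two sets that are complete to each other cannot both have chromatic number above $f$. Using this, we reduce the problem to graphs that have a path decomposition which follows the order of the curves and has small parts.

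To color such a graph we recursively split the ground, each time removing a small set of vertices, which we call a bag. The recursion can be arbitrarily deep, so colors must be reused. A vertex of the current interval can have two kinds of neighbors in earlier bags: those that start inside the interval and those that start outside it.

We control the first kind by arranging that only polynomially many earlier bags have a vertex inside the interval. Before each split, we look at the vertices that cross the candidate splitting points. Those that fail to be adjacent to a long stretch of the earlier curves form a small set, which we remove at once. Each of the others extends a clique among the earlier curves, and this can happen only $\omega$ times in a row.

We control the second kind with an on-line labeling. After some more splitting, the earlier vertices with a given label can be represented by a single vertex, with few errors. The new vertices then fall into so few types that polynomially many labels serve all of them. Both parts of the argument need exponentially many splits, but $k$ splits cost only a factor $\log k$ in the number of colors.

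\section{Preliminaries}

Throughout, $G$ is an outerstring graph with a fixed representation, and $\omega\ge2$ is an integer that is at least its clique number. The starting point of a curve is its \emph{base}. As usual we assume that the bases are distinct, and we identify the curves with $V=\{1,\dots,n\}$ from left to right. An \emph{interval} is a set of consecutive vertices. A \emph{gap} is the space between two consecutive vertices, and it is \emph{in} an interval if both of these vertices are. An induced subgraph inherits the representation, and its intervals and gaps refer to its own vertex set.

We write $\chi(X)$ for $\chi(G[X])$, and $X<Y$ if all of $X$ precedes all of $Y$. Disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. Two sets are \emph{nested} if one contains the other. Let $F(k)$ be the supremum of $\chi$ over outerstring graphs with clique number at most $k$. Logarithms are binary, and $\xi$ always denotes a positive integer. For $b\ge1$ we write
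\[
a\lesssim b\quad\text{if}\quad a\le(\omega\log 2b)^{c}\,b\ \text{ for an absolute constant $c$.}
\]
This relation is transitive and absorbs factors $\omega^{O(1)}$. Dilworth's theorem~\cite{Dil} states that a finite poset with no antichain of size $k+1$ is a union of $k$ chains.

\paragraph{Crossings, Stubs, Combs.}
By the Jordan curve theorem, if $a<b<c<d$, then a path in the closed upper half-plane joining the bases of $a$ and $c$ meets every such path joining the bases of $b$ and $d$. If $ac$ and $bd$ are edges, we say that they \emph{cross}.

\begin{observation}\label{obs:cross}
If two edges cross, then an end of one is adjacent to an end of the other.
\end{observation}

Let $J$ be an interval and $Z$ a set of vertices outside $J$. The \emph{stub} $\rho(x)$ of $x\in J$ is the part of $x$ from its base up to, but excluding, its first point on a curve of $Z$. If $x$ has no neighbor in $Z$, then $\rho(x)$ is the whole curve. A \emph{comb} is a set of vertices of $J$ that have neighbors in $Z$ and pairwise disjoint stubs.

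\begin{observation}\label{obs:stub}
Let $a<b<c$ be in $J$, where $b$ has a neighbor in $Z$. If $\rho(b)$ misses $\rho(a)$ and $\rho(c)$, then $\rho(a)$ misses $\rho(c)$. Consequently, the vertices of $J$ with a neighbor in $Z$ can be partitioned into $\omega$ combs.
\end{observation}
\begin{proof}
Let $\rho(b)$ end on $z\in Z$. Then $\rho(b)\cup z$ joins the base of $b$ to a base outside $J$, and it misses $\rho(a)\cup\rho(c)$. So $\rho(a)\cup\rho(c)$ cannot join the bases of $a$ and $c$. It follows that ``$a<b$ and $\rho(a)\cap\rho(b)=\emptyset$'' is a partial order on the vertices with a neighbor in $Z$. Its antichains are cliques, so Dilworth's theorem applies.
\end{proof}

\section{The Coloring}

\begin{theorem}\label{thm:main}
Every outerstring graph with clique number $\omega$ has chromatic number at most $\omega^{O(\log\omega)}$.
\end{theorem}

\paragraph{Narrow Graphs.}
A vertex has a \emph{$\xi$-fan} across a gap if its neighbors on the other side of the gap induce a graph of chromatic number greater than $\xi$. We call $G$ \emph{$\xi$-narrow} if, for every gap, the vertices with a $\xi$-fan across it induce a graph of chromatic number at most $\xi$. Induced subgraphs of $\xi$-narrow graphs are $\xi$-narrow.

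\begin{lemma}\label{lem:narrow}
If $G$ is $\xi$-narrow, then $\chi(G)\lesssim\xi$.
\end{lemma}

Subsections~\ref{sub:narrow} to~\ref{sub:labels} prove Lemma~\ref{lem:narrow}. We first derive the theorem from it. Let $f=F(\lfloor3\omega/4\rfloor)$, which we may assume to be finite by induction. Of two sets that are complete to each other, one has clique number at most $\omega/2$ and hence chromatic number at most $f$. For a clique $K$, let $T(K)$ be the set of vertices with at least $\omega/4$ neighbors in $K$.

\begin{lemma}\label{lem:trace}
For every clique $K$ we have $\chi(T(K))\lesssim f$.
\end{lemma}
\begin{proof}
At the cost of a factor $\omega^{O(1)}$, it suffices to consider a set $X\subseteq T(K)$ that lies in an interval disjoint from $K$ and whose vertices all have the same number of neighbors in $K$. Vertices of $X$ with the same neighborhood in $K$ induce a graph of clique number at most $3\omega/4$, which is $f$-colorable. So we may assume that no vertex of $X$ is complete to $K$.

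For $u\in X$ and $k\in K\setminus N(u)$, consider the vertices of $X$ after $u$. Let $A$ consist of those adjacent to $k$ but not to $u$, and $B$ of those adjacent to $u$ but not to $k$. If $a\in A$, $b\in B$ and $a<b$, then $ka$ and $ub$ cross, so $a$ and $b$ are adjacent. Let $p(u,k)\le n+1$ be the largest integer $p$ with $\chi(\{a\in A:a<p\})\le f$. Then
\[
\chi(\{b\in B:b\ge p(u,k)\})\le f,
\]
because this set is empty or complete to a subset of $A$ with chromatic number above $f$.

Let $k(u)$ minimize $p(u,k)$, and let $J(u)=\{x\in V:u<x<p(u,k(u))\}$. A non-neighbor of $u$ in $X\cap J(u)$ is adjacent to some vertex of $K\setminus N(u)$ or has the same neighborhood in $K$ as $u$. Hence these non-neighbors can be colored with $e=(\omega+1)f$ colors. Partition $X$ by the value of $k(u)$, and let $X_0$ be one part. No vertex of $X_0$ is adjacent to the common vertex $k(u)$. So for $u\in X_0$, the neighbors of $u$ in $X_0$ that come after $u$ and lie outside $J(u)$ are $f$-colorable.

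Put $D=\omega(\omega e+1)$ and $X_{j+1}=\{u\in X_j:\chi(X_j\cap J(u))>D\}$. We claim that $X_\omega=\emptyset$. Otherwise take $u_1\in X_\omega$ and $J_1=J(u_1)$. Suppose that for some $1\le j\le\omega$ we have a clique $u_1,\dots,u_j$ and an interval $J_j\subseteq J(u_1)\cap\dots\cap J(u_j)$ with
\[
\chi(X_{\omega-j}\cap J_j)>D-(j-1)(\omega e+1).
\]
The vertices of $X_{\omega-j}\cap J_j$ that are not complete to the clique need at most $\omega e$ colors. So some vertex of this set is complete to the clique. Let $u_{j+1}$ be the first one. The part of the set up to and including $u_{j+1}$ needs at most $\omega e+1$ colors. If $j<\omega$, let $J_{j+1}=J_j\cap J(u_{j+1})$. This is either $J(u_{j+1})$ or the part of $J_j$ after $u_{j+1}$, and in both cases the displayed inequality holds for $j+1$. We end with a clique of size $\omega+1$, which proves the claim.

The sets $X_j\setminus X_{j+1}$ thus partition $X$ into at most $\omega^2$ parts, and within a part the later neighbors of any vertex are $(D+f)$-colorable. Apply the mirror image of the argument to each part. We obtain at most $\omega^4$ parts in which no vertex has a $(D+f)$-fan. Lemma~\ref{lem:narrow} finishes the proof.
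\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda\lesssim f$ be the maximum of $\chi(T(K))$ over all cliques $K$. Call a clique \emph{large} if it has more than $\omega/2$ vertices. Every set with chromatic number above $f$ contains a large clique.

Fix a gap, and let $X$ be the set of vertices before it that have an $f$-fan across it. Each $x\in X$ is complete to a large clique $K_x>X$. For a large clique $K\subseteq X$, put
\[
S=T(K)\cup\bigcup_{x\in K}T(K_x),\qquad\text{so that}\quad\chi(S)\le(\omega+1)\lambda .
\]
Then $S$ contains an end of every edge $uv$ of $G[X]$ with $u<K<v$. Indeed, if every $x\in K$ is adjacent to $u$ or $v$, then $u$ or $v$ is in $T(K)$. If some $x\in K$ is adjacent to neither, then every vertex of $K_x$ is adjacent to $u$ or $v$ by Observation~\ref{obs:cross}, so $u$ or $v$ is in $T(K_x)$.

Let $\xi=2((\omega+1)\lambda+f+1)$ and consider a gap of $G[X]$. Let $H$ be the shortest interval of $X$ that ends at this gap and contains a large clique. If there is none, let $H$ be all of $X$ before the gap. Then $\chi(H)\le f+1$. A vertex before $H$ with a $\xi$-fan across the gap in $G[X]$ has a neighbor beyond the gap that is not in the corresponding set $S$, so the vertex itself is in $S$. The same holds on the other side of the gap. Thus $G[X]$ is $\xi$-narrow, and $\chi(X)\lesssim f$ by Lemma~\ref{lem:narrow}.

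By symmetry, the set of all vertices with an $f$-fan across a given gap of $G$ has chromatic number $\lesssim f$. So $G$ is $\xi'$-narrow for some $\xi'\lesssim f$, and Lemma~\ref{lem:narrow} gives $\chi(G)\lesssim f$. We have shown that
\[
\log F(\omega)\le\log f+c\log\omega+c\log(1+\log f)
\]
for an absolute constant $c$. Since $F(1)=1$ and $\log^2\omega-\log^2(3\omega/4)\ge\log(4/3)\log\omega$, induction yields $\log F(\omega)\le c'\log^2\omega$ for a sufficiently large constant $c'$.
\end{proof}

\subsection{From Narrow Graphs to Layouts (Proof of Lemma~\ref{lem:narrow})}\label{sub:narrow}

A \emph{$\xi$-layout} assigns to each vertex $x$ an interval $I(x)\ni x$, so that adjacent vertices have intersecting intervals and $\chi(\{x:w\in I(x)\})\le\xi$ for every $w\in V$.

\begin{lemma}\label{lem:layout}
If $G$ has a $\xi$-layout, then $\chi(G)\lesssim\xi$.
\end{lemma}

We prove this in Subsection~\ref{sub:layout}. Here we apply it twice.

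\begin{lemma}\label{lem:dominated}
Let $G$ be $\xi$-narrow and let $X<Z$. Suppose that every vertex of $X$ has a neighbor in $Z$, and that $\chi(N(z)\cap X)\le\xi$ for all $z\in Z$. Then $\chi(X)\lesssim\xi$.
\end{lemma}
\begin{proof}
Take $Z$ minimal, so that each $z\in Z$ is the only neighbor in $Z$ of some $x_z\in X$. If $z'<z<z''$ are in $Z$ and $z'z''$ is an edge, then it crosses $x_zz$, so $z$ is adjacent to $z'$ or $z''$. By Dilworth's theorem $Z$ is a union of $\omega$ independent sets. Splitting $X$ accordingly and then applying Observation~\ref{obs:stub}, we may assume at the cost of a factor $\omega^2$ that $Z$ is independent and that $X$ is a comb with respect to $Z$.

For $x\in X$, let $W(x)$ be the union of $\rho(x)$ and the curve of $Z$ on which it ends. The following holds.
\begin{itemize}
\item[$(*)$] If $u<a<b<v$ are in $X$, $u$ misses $W(a)$ and $v$ misses $W(b)$, then $u$ and $v$ are not adjacent.
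\end{itemize}
To see this, note that $W(b)\setminus W(a)$ is either $W(b)$ or $\rho(b)$. If $u$ met it, we could join the bases of $u$ and $b$ while avoiding $W(a)$, which is impossible. So both $u$ and $v$ miss $W(b)$, and therefore they miss each other.

Cut $X$ into consecutive intervals $X_1,\dots,X_k$ with $\chi(X_i)=2\xi+1$ for $i<k$ and $\chi(X_k)\le2\xi+1$. For $i<k$, narrowness gives a vertex $x_i\in X_i$ that has no $\xi$-fan in $G[X]$ across a gap bounding $X_i$. Put $W_i=W(x_i)$. The vertices of $X$ that meet $W_i$ are $(5\xi+1)$-colorable.

For $u\in X_j$, let $r$ be the least $i>j$ such that $u$ misses $W_i$, with $r=k$ if there is none. Let $l$ be the largest $i<j$ such that $u$ misses $W_i$, with $l=1$ if there is none. Put $I(u)=X_l\cup\dots\cup X_r$. By $(*)$, adjacent vertices have intersecting intervals. If $X_i\subseteq I(u)$, then $u$ lies in $X_{i-1}\cup X_i\cup X_{i+1}$ or meets $W_{i-1}$ or $W_{i+1}$. So this is a $21\xi$-layout of $G[X]$, and Lemma~\ref{lem:layout} applies.
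\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
Let $I_0(x)$ be the smallest interval containing $x$ and all gaps across which $x$ has a $\xi$-fan. Then $x$ has a $\xi$-fan across every gap in $I_0(x)$. For each edge $uv$ with $I_0(u)<I_0(v)$, extend the interval of $u$ to the right until it contains $\min I_0(v)$. Call the resulting intervals $I(x)$. Adjacent vertices now have intersecting intervals.

Fix $w\in V$. By narrowness, the vertices $x$ with $w\in I_0(x)$ need at most $2\xi+1$ colors. If $w\in I(x)\setminus I_0(x)$, then $x<w$, and $x$ has a neighbor $v\ge w$ with no $\xi$-fan across the gap just before $w$. By Lemma~\ref{lem:dominated}, these vertices $x$ have chromatic number $\lesssim\xi$. Now apply Lemma~\ref{lem:layout}.
\end{proof}

\subsection{Coloring a Layout (Proof of Lemma~\ref{lem:layout})}\label{sub:layout}

For the rest of the section, fix a $\xi$-layout in which no interval can be shortened. A vertex $x$ \emph{spans} the gaps in $I(x)$. For an interval $J$, let
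\[
U(J)=\{x:I(x)\subseteq J\}\qquad\text{and}\qquad Z(J)=\{z:I(z)\cap J=\emptyset\}.
\]
These two sets are anticomplete. So are $U(J)$ and $U(J')$ when $J$ and $J'$ are disjoint.

\begin{observation}\label{obs:anchor}
Every $a\in J\setminus U(J)$ has a neighbor in $Z(J)$.
\end{observation}
\begin{proof}
Say $r=\max I(a)$ lies after $J$. Since $r$ cannot be removed from $I(a)$, some neighbor $z$ of $a$ has $\min I(z)=r$.
\end{proof}

\begin{observation}\label{obs:binary}
If each vertex of $X$ spans one of $k$ given gaps, then $\chi(X)\le\xi\lceil\log(k+1)\rceil$.
\end{observation}
\begin{proof}
Use $\xi$ colors on the vertices that span the median gap. The remaining vertices on its two sides are anticomplete, so we can recurse on both sides with a common set of colors.
\end{proof}

\paragraph{Bags and Marks.}
We partition $V$ into \emph{bags} by a recursion on intervals, starting with $V$. At an interval $J$, all vertices of $J$ that are not yet assigned to a bag lie in $U(J)$. We create some bags out of these vertices, split $J$ at a gap that no unassigned vertex spans, and treat the two halves independently. If $J$ is a single unassigned vertex, it becomes a bag. Words such as ``earlier'' always refer to the current branch of the recursion. Note that two bags joined by an edge lie on a common branch.

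Right after a nonempty bag $X$ is created at $J$, an opponent declares some vertices of $J$ to be \emph{marks} of $X$. All vertices of $X$ must be marks, and an interval disjoint from $X$ may contain at most $M$ marks, where $M$ is a parameter. Empty bags have no marks. A bag is \emph{active} while the current interval contains one of its marks.

\begin{lemma}\label{lem:bags}
There is an absolute constant $c$ such that, for every $M\ge1$, the recursion can be carried out against any opponent so that:
\begin{enumerate}
\item every bag has chromatic number at most $\omega^c\xi\log 2M$;
\item whenever a bag is created, at most $\omega^c$ earlier bags are active.
\end{enumerate}
\end{lemma}

The marks will come from the following on-line procedure. In step $t$ it receives an interval $J_t$ and an independent set $B_t\subseteq U(J_t)$, called a \emph{batch}. It labels the vertices of $B_t$ and marks some vertices of $J_t$, including all of $B_t$. The next interval $J_{t+1}$ must lie in $J_t$ and avoid these marks.

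\begin{lemma}\label{lem:labels}
There are $N=\omega^{O(1)}$, $M_0=2^{\omega^{O(1)}}$ and a procedure of this kind with $N$ labels such that:
\begin{enumerate}
\item an interval disjoint from $B_t$ receives at most $M_0$ marks in step $t$;
\item if $s<t$, and $u\in B_s$ and $x\in B_t$ are adjacent with $u<x$, then $u$ and $x$ get different labels.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:layout}]
Put $A=2\omega^c\xi M_0$, $M=4A^2$ and $\xi'=\lfloor\omega^c\xi\log 2M\rfloor$. Then $2\xi'M_0\le M$ and $\xi'\lesssim\xi$. Run the recursion of Lemma~\ref{lem:bags}. Give each new nonempty bag one of $\omega^c+1$ \emph{indices}, different from those of the active earlier bags, and color the bag properly with $\xi'$ colors.

For each index and each color, run the procedure of Lemma~\ref{lem:labels} and its mirror image along the branches. The batches are the corresponding color classes of the bags with that index. The marks of a bag are all the marks produced for its $\xi'$ batches, which is allowed since $2\xi'M_0\le M$. An index is reused only when its earlier bags are inactive, so the procedures receive legal inputs.

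Give each vertex the tuple of its index, its color and its two labels. Adjacent vertices in one bag differ in color. Adjacent vertices in different bags that agree in index and color differ in one of the labels. Hence $\chi(G)\le(\omega^c+1)\xi'N^2\lesssim\xi$.
\end{proof}

\subsection{Building the Bags (Proof of Lemma~\ref{lem:bags})}\label{sub:bags}

We collect bags into \emph{packets}. The members and marks of a packet are those of its bags, and a packet is active if one of its bags is. We maintain \emph{levels} $i=1,2,\dots$. Level $i$ has one \emph{open} packet, which receives new bags, a set $\cG_i$ of \emph{closed} packets, which never change, and a set $P_i$ of gaps. Initially all of these are empty. We let $P_0$ be the set of all gaps. When an interval is split, each half continues with its own copy of this data.

At an interval $J$ with at least two vertices we perform one \emph{round}, which goes through $i=1,2,\dots$ as follows.
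\begin{enumerate}
\item If $P_i$ has a gap in $J$, go on to level $i+1$.
\item If no packet of $\cG_i$ is active, \emph{merge}: discard $\cG_i$, and let the new $\cG_i$ consist of the open packet of level $i$ and all packets of the levels $j>i$. All of them are now closed. Empty $\cG_j$ for $j>i$, and give each level $j\ge i$ a new empty open packet.
\item If still no packet of $\cG_i$ is active, \emph{cut}: choose a gap of $P_{i-1}$ in $J$, and add the bag of all unassigned vertices spanning it to the open packet of level $i$. Split $J$ at this gap and end the round.
\item Otherwise \emph{refresh} level $i$, as described next, and go on to level $i+1$.
\end{enumerate}
A refresh replaces $P_i$ by a nonempty set of gaps of $P_{i-1}$ in $J$. It also adds to the open packet of level $i$ one bag, whose vertices span gaps of the new $P_i$. Thus, within the current interval, we always have $P_0\supseteq P_1\supseteq\cdots$.

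Suppose that a packet is closed at $J$. Each of its members spans a gap that is no longer in $J$, so its members in $J$ have neighbors in $Z(J)$ by Observation~\ref{obs:anchor}. At this moment we partition them into at most $\omega$ combs with respect to $Z(J)$. When $J$ shrinks, $Z(J)$ grows and stubs get shorter, so these sets remain combs. The \emph{families} of a closed packet are its combs and its set of marks.

\paragraph{Refreshing Level $i$.}
Call a family \emph{live} if it meets $J$ and belongs to a packet of $\cG_1\cup\dots\cup\cG_i$. The gaps of $P_{i-1}$ cut $J$ into at least two intervals, called \emph{atoms}. Scan the atoms from left to right and group them into \emph{blocks}, ending a block as soon as it meets every live family. Some atoms may be left over at the end. The new $P_i$ consists of the gaps in $J$ that bound the last atom of a block. It is nonempty and has two further properties.
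\begin{itemize}
\item[(P1)] Each interval into which $P_i$ cuts $J$ is an atom or misses a live family.
\item[(P2)] Every interval with at least four gaps of $P_i$ contains a block.
\end{itemize}

Let $C=2^{\omega+1}$. Suppose that $x$ lies in a block with at least $C$ blocks on each side. Let $L(x)$ consist of the $C$ preceding blocks and the part of its own block before $x$. Define $R(x)$ symmetrically. We call such a vertex $x$ \emph{supported} if
\begin{itemize}
\item every active packet of $\cG_1\cup\dots\cup\cG_i$ has a member in $J$, and
\item the live combs can be divided into \emph{left} and \emph{right} combs so that the following three sets are pairwise complete: $\{x\}$, the vertices of left combs in $L(x)$, and the vertices of right combs in $R(x)$.
\end{itemize}
No other vertex is supported. The new bag consists of all unassigned vertices of $J$ that span a gap of $P_i$ and are not supported.

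A merge at a level $h\le i$ can happen only once $P_i$ has no gap in the current interval. This gives the following.

\begin{observation}\label{obs:supported}
A vertex that is assigned at level $j\ge2$ was supported at the last refresh of level $j-1$, and $\cG_1,\dots,\cG_{j-1}$ have not changed since.
\end{observation}

\paragraph{Counting Active Bags.}
Say that a packet $T$ \emph{follows} $T'$ if $T'$ was in $\cG_h$ while $T$ was the open packet of a level $j>h$. Note that $\cG_1,\dots,\cG_j$ do not change while $T$ is open. A \emph{tower} is a sequence of packets in which each follows all the previous ones.

\begin{claim}\label{clm:tower}
A tower of simultaneously active packets has at most $\omega+1$ terms.
\end{claim}
\begin{proof}
Suppose that $T_1,\dots,T_{\omega+2}$ is such a tower, and take a member $y$ of $T_{\omega+2}$. By Observation~\ref{obs:supported}, $y$ was supported at an interval $J^*$ where $T_1,\dots,T_{\omega+1}$ were among the active closed packets under consideration. So each of these packets $T_j$ has a comb $A_j$ that meets $J^*$.

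We show the following by induction on $k$. Take any $k$ of the combs $A_j$, and an interval $I\subseteq J^*$ that contains $2^k-1$ disjoint intervals, each meeting all $k$ combs. Then these combs contain a clique of size $k$ inside $I$. Applied to $L(y)$ with $k=\omega+1$, this is a contradiction.

The cases $k\le1$ are trivial. For $k\ge2$, let $A_j$ be the chosen comb with the largest index, and take $x\in A_j$ in the middle one of the disjoint intervals. The vertex $x$ was supported before $T_j$ was closed, hence at an interval containing $J^*$. As $T_j$ follows $T_1,\dots,T_{j-1}$, the other $k-1$ chosen combs were live then. Say $a$ of them were left combs for $x$ and $b$ were right combs. The interval $I\cap L(x)$ is either all of $L(x)$ or all of $I$ before $x$. In both cases it contains $2^{k-1}-1$ disjoint intervals that each meet those $k-1$ combs. By induction, the left combs contain a clique of size $a$ in $I\cap L(x)$. Likewise, the right combs contain a clique of size $b$ in $I\cap R(x)$. Together with $x$ they form a clique of size $a+b+1=k$.
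\end{proof}

\begin{claim}\label{clm:levels}
Every round ends at a level at most $\Lambda=\omega+3$.
\end{claim}
\begin{proof}
Suppose that a level $j\ge2$ is refreshed, and take a member $y$ of a packet in $\cG_j$. It was assigned at a level at least $j$, at a time when $\cG_1,\dots,\cG_{j-1}$ were the same as now. The interval $J^*$ at which $y$ was supported had more than $2C$ blocks. So for each $h<j$ it contained four gaps of $P_h$. By (P2) it contained a block from the then most recent refresh of level $h$, and thus a mark of a packet of $\cG_h$. These $j-1$ packets form a tower and were all active at $J^*$. Claim~\ref{clm:tower} gives $j\le\omega+2$.
\end{proof}

\begin{claim}\label{clm:packets}
At most $\tau=2\Lambda(\omega+1)$ packets are active at any time.
\end{claim}
\begin{proof}
Discarded packets stay inactive. Let $t_i$ be the maximum, over all times, of the least number of towers that cover the nonempty packets of the levels $j\ge i$. Then $t_{\Lambda+1}=0$. By the merge rule, $\cG_i$ is covered by $1+t_{i+1}$ towers. Every packet at a level $j>i$ follows every packet of $\cG_i$, so we can append the $t_{i+1}$ towers covering those levels to the towers covering $\cG_i$. One more tower covers the open packet of level $i$. Hence $t_i\le2+t_{i+1}$, and $t_1\le2\Lambda$. Now apply Claim~\ref{clm:tower}.
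\end{proof}

In particular, a refresh involves at most $\nu=(\omega+1)\tau$ live families.

\begin{claim}\label{clm:size}
Every packet has at most $\beta=\Lambda\nu+1$ bags.
\end{claim}
\begin{proof}
Let $T$ be open at level $i$. Consider a round, later than the one that opened $T$, in which $T$ receives a bag. This round has no merge at the levels up to $i$. Let $h\le i$ be the first level that it refreshes. Level $h$ was refreshed when $\cG_h$ was formed, and again whenever $P_{h-1}$ was replaced. So its previous refresh used the present $P_{h-1}$. The current interval has a gap of $P_{h-1}$ and none of $P_h$. By (P1), it misses a family that was live at that previous refresh.

Thus, between two such rounds with the same $h$, the number of families of $\cG_1\cup\dots\cup\cG_i$ that meet the current interval drops. There are at most $\nu$ such rounds for each $h$.
\end{proof}

So at most $\tau\beta=\omega^{O(1)}$ bags are active, which is property~2.

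\paragraph{Coloring a Bag.}
A bag made by a cut is $\xi$-colorable. Consider a bag $X$ made by a refresh of level $i$ at $J$. If some active packet of $\cG_1\cup\dots\cup\cG_i$ has no member in $J$, then it has at most $\beta M$ marks in $J$. Every block contains one of them, so $|P_i|\le2\beta M$, and Observation~\ref{obs:binary} gives property~1.

Assume now that there is no such packet. Each vertex of $X$ spans one of the at most three gaps of $P_i$ that bound or lie in its block, where we treat the leftover atoms as one more block. By Observation~\ref{obs:binary}, the vertices of $X$ for which $L$ and $R$ are undefined need $O(\xi\log C)=O(\omega\xi)$ colors. Set them aside.

For each remaining $x\in X$, define a digraph $D_x$ on the live combs. It has an arc $A\to A'$ if $A\cap L(x)$ is not complete to $A'\cap R(x)$. Call $A$ a \emph{start} if $x$ has a non-neighbor in $A\cap R(x)$, and a \emph{target} if $x$ has a non-neighbor in $A\cap L(x)$. Suppose that no target is reachable from a start, allowing paths of length zero. Then taking the combs reachable from starts as the left combs shows that $x$ is supported, a contradiction. So we can choose a start $A_x$ and a target $A'_x$ reachable from it. Partition the vertices into at most $\nu^2$ classes by the pair $(A_x,A'_x)$.

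\begin{claim}\label{clm:short}
Let $u<y_1<\dots<y_\nu<v$ lie in one class, and suppose that the intervals $L(x)\cup\{x\}\cup R(x)$ of these vertices are pairwise disjoint. Then $u$ and $v$ are not adjacent.
\end{claim}
\begin{proof}
We take stubs with respect to $Z(J)$. Since $u,v\in U(J)$, their stubs are their whole curves. Let $(A,A')$ be the pair of the class. Say that a live comb is \emph{cleared} before a vertex $p$ if it contains a vertex between $u$ and $p$ whose stub misses $u$. By Observation~\ref{obs:stub}, the stubs of all later vertices of that comb miss $u$ as well. The comb $A$ is cleared before $L(y_1)$, as it is a start for $u$.

Suppose that $A'$ is not cleared before $L(y_k)$. Then the path from $A$ to $A'$ in $D_{y_k}$ has an arc from a comb that is cleared before $L(y_k)$ to one that is not. Let $a\in L(y_k)$ and $a'\in R(y_k)$ be non-adjacent vertices that witness this arc. The stub $\rho(a)$ misses both $u$ and $\rho(a')$, so $\rho(a')$ misses $u$. Thus one more comb is cleared by the end of $R(y_k)$.

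There are at most $\nu$ live combs, so $A'$ is cleared before $L(v)$. As $A'$ is a target for $v$, it has a vertex in $L(v)$ whose stub misses both $u$ and $v$. By Observation~\ref{obs:stub}, $u$ misses $v$.
\end{proof}

Fix a class, and number consecutively the blocks that meet it. By Claim~\ref{clm:short}, the block numbers of adjacent vertices differ by less than $\Delta=(\nu+1)(2C+1)$. Divide the numbered blocks into windows of $\Delta$ consecutive ones. Windows that are not consecutive are anticomplete, and the vertices of one window each span one of $3\Delta$ gaps. By Observation~\ref{obs:binary}, the class needs at most $2\xi\lceil\log(3\Delta+1)\rceil=O(\omega\xi)$ colors. Therefore $\chi(X)=O(\nu^2\omega\xi)$. This proves property~1 and Lemma~\ref{lem:bags}.\qed

\subsection{Labeling the Batches (Proof of Lemma~\ref{lem:labels})}\label{sub:labels}

We first explain how the marks are chosen. Let $H$ be an interval, and let $\cY$ be a family of at most $2N$ nonempty sets lying before $H$. Assume that each set is contained in one batch, and that sets from different batches satisfy $Y<Y'$ or $Y'<Y$. Suppose that we choose a \emph{guard} $g(Y)\in Y$ for each $Y\in\cY$. We say that $Y$ \emph{misleads} a vertex $x$ if $x$ has a neighbor in $Y$ but is not adjacent to $g(Y)$.

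An interval $I\subseteq H$ is \emph{settled} if the guards can be chosen so that:
\begin{itemize}
\item[(S1)] anticomplete sets of $\cY$ from different batches have nested neighborhoods in $U(I)$;
\item[(S2)] non-adjacent guards have nested neighborhoods in $U(I)$;
\item[(S3)] for each $x\in U(I)$, the sets that mislead $x$ come from at most $\omega$ batches.
\end{itemize}

\begin{lemma}\label{lem:settled}
There is a set of at most $M_0=(20N^2+1)(\omega+1)(2N)^{\omega+1}$ vertices that meets every unsettled subinterval of $H$.
\end{lemma}
\begin{proof}
Observation~\ref{obs:cross} has the following consequence.
\begin{itemize}
\item[$(\dagger)$] If $Y<Y'<I<I'$, where $Y,Y'$ are anticomplete sets and $I,I'$ are intervals, then $N(Y)\cap U(I)\subseteq N(Y')$ or $N(Y')\cap U(I')\subseteq N(Y)$.
\end{itemize}
In particular, among pairwise disjoint subintervals $I$ of $H$, there is at most one for which two such sets before $H$ have neighborhoods in $U(I)$ that are not nested.

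Fix $Y\in\cY$ and a partition of $H$ into a prefix $H^-$ and a suffix $H^+$. Write $N^\pm(y)=N(y)\cap U(H^\pm)$. Let the \emph{pivot} be the first $y^*\in Y$ such that $N^+(y)\subseteq N^+(y^*)$ for all $y>y^*$ in $Y$. The pivot does not move to the right when $H^+$ shrinks.

We claim that $N^-(y)\subseteq N^-(y^*)$ for all $y\le y^*$ in $Y$, and argue by downward induction. For $y<y^*$ there is $y'>y$ in $Y$ with $N^+(y')\not\subseteq N^+(y)$. If $y'>y^*$ we may replace it by $y^*$, so assume $y'\le y^*$. As $Y$ is independent, $(\dagger)$ and induction give $N^-(y)\subseteq N^-(y')\subseteq N^-(y^*)$.

For a family of intervals, the least size of a set meeting them all equals the largest number of pairwise disjoint ones. So suppose that there are $M_0$ pairwise disjoint unsettled intervals. Cut $H$ into $(\omega+1)(2N)^{\omega+1}$ consecutive sections, each containing $20N^2+1$ of them. In each section, every $Y\in\cY$ has two candidate guards: its pivots for the left and the right end of the section. Suppose that the interval of $x$ lies in the section and that $x$ is adjacent to neither candidate. By the two properties of a pivot, all neighbors of $x$ in $Y$ lie strictly between the candidates. These ranges are disjoint for different sections.

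A section has at most $4N^2$ pairs of sets and $16N^2$ pairs of candidates. So it contains an unsettled interval $I$ for which (S1) holds and all non-adjacent candidates have nested neighborhoods in $U(I)$. Let $g(Y)$ be a candidate of $Y$ with the larger neighborhood in $U(I)$. Then (S2) holds, so (S3) fails. Hence some $x\in U(I)$ is misled by $\omega+1$ sets from different batches, and it is adjacent to none of their candidates.

By the pigeonhole principle, the same sets $Y_0<\dots<Y_\omega$ occur in $\omega+1$ sections. Let $x_0<\dots<x_\omega$ be the corresponding vertices, and let $y_j\in Y_j$ be a neighbor of $x_j$. For $j\ne k$, the vertex $x_k$ is not adjacent to $x_j$, and by the disjointness of the ranges it is not adjacent to $y_j$. The edges $y_jx_j$ pairwise cross, so $y_0,\dots,y_\omega$ is a clique. This is a contradiction.
\end{proof}

\paragraph{The State.}
Let $m=(\omega+1)(\omega^2+1)$. Choose an integer $q=\omega^{O(1)}$ such that, with
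\[
N=qm(m+1)/2\qquad\text{and}\qquad r=\lceil32\omega m\ln(N+1)\rceil+1,
\]
we have $q\ge4(2r+\omega mr)$. This is possible because $r$ is logarithmic in $q$. Then $M_0=2^{\omega^{O(1)}}$.

The $N$ labels are partitioned into sequences called \emph{stacks}, with exactly $q$ stacks of each length $0,1,\dots,m$. Each label $\ell$ has a set $Y_\ell$, initially empty. At the start of step $t$ we maintain the following.
\begin{itemize}
\item[(I1)] Each nonempty $Y_\ell$ is contained in a batch $B_s$ with $s<t$ and lies before $J_{s+1}$. At most $mr$ of the nonempty sets come from the same batch.
\item[(I2)] If $x\in U(J_t)$ has a neighbor $u<x$ with label $\ell$ in $B_1\cup\dots\cup B_{t-1}$, then $x$ has a neighbor in $Y_\ell$.
\item[(I3)] In each stack, the sets are all empty or all nonempty. In the second case they come from distinct batches in increasing order, and every vertex of a set has a neighbor in each previous set of the stack.
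\item[(I4)] $J_t$ is settled for the nonempty sets $Y_\ell$. We fix guards that show this, and call them the guards of step $t$.
\end{itemize}

\begin{claim}\label{clm:longstack}
In a stack of length $m$, all sets are empty.
\end{claim}
\begin{proof}
Otherwise let its sets be $Y^1,\dots,Y^m$, with $Y^j\subseteq B_{t_j}$. The sets $Y^1,\dots,Y^j$ were all present in step $t_j+1$. A vertex of $Y^k$ with $k>j$ lies in $U(J_{t_j+1})$ and has a neighbor in each of them. By (S3), it is adjacent to all but at most $\omega$ of their guards from that step.

Divide the stack into $\omega+1$ segments of length $\omega^2+1$. We pick one vertex per segment, going from the last segment to the first. For the segment that ends at position $j$, consider the guards of its sets in step $t_j+1$. Each of the at most $\omega$ vertices picked so far is non-adjacent to at most $\omega$ of them. So we can pick a guard that is adjacent to all of those vertices. The result is a clique of size $\omega+1$.
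\end{proof}

\paragraph{Choosing the Labels.}
A stack is \emph{blocked} for $x\in B_t$ if $x$ has a neighbor in each of its sets. Stacks of length $0$ are always blocked, and by Claim~\ref{clm:longstack} stacks of length $m$ never are. The \emph{rank} of $x$ is the least $i\ge1$ such that at most $q/2$ stacks of length $i$ are blocked for $x$.

A \emph{move} of rank $i$ is a triple $(\ell,S,S')$, where $S$ is a stack of length $i$, $\ell$ is a label in $S$, and $S'$ is a stack of length $i-1$. It \emph{suits} $x$ if $x$ has no neighbor in $Y_\ell$ and $S'$ is blocked for $x$.

\begin{claim}\label{clm:moves}
There are at most $mr$ moves, no two sharing a stack, such that every vertex of $B_t$ is suited by one of them.
\end{claim}
\begin{proof}
The \emph{type} of $x\in B_t$ records the guards adjacent to $x$ and the batches that contain a set misleading $x$. By (S2) and Dilworth's theorem, the neighborhoods of the guards in $U(J_t)$ form at most $\omega$ chains under inclusion. Together with (S3), this shows that there are at most $(N+1)^{2\omega}$ types. Call a stack \emph{reliable} for a type if none of its sets comes from a recorded batch. By (I1), all but at most $\omega mr$ stacks are reliable. For a label $\ell$ in a reliable stack, the type determines whether $x$ has a neighbor in $Y_\ell$.

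We treat the ranks in turn and greedily choose at most $r$ moves of each rank, so at most $2r$ stacks of any length are ever used. Consider a type with a vertex of rank $i$ that is not yet suited. At least $(q/2-2r-\omega mr)^2\ge q^2/16$ moves of rank $i$ on unused reliable stacks suit this vertex, and hence suit all vertices of its type. There are at most $mq^2$ moves of rank $i$. By averaging, some move on unused stacks takes care of at least a $1/(16m)$ fraction of these types. After $r$ choices none remains.
\end{proof}

We assign each $x\in B_t$ to a chosen move $(\ell,S,S')$ that suits it, and give it the label $\ell$. By (I2), property~2 of Lemma~\ref{lem:labels} holds.

\paragraph{Marking and Updating.}
Let $H$ be a maximal subinterval of $J_t$ disjoint from $B_t$. Let $Y'_\ell$ be the set of vertices of $B_t$ that have label $\ell$ and lie before $H$. By (I1), Lemma~\ref{lem:settled} applies to $H$ and the nonempty sets among all $Y_\ell$ and $Y'_\ell$. We mark the vertices that it provides for each $H$, as well as $B_t$. This gives property~1.

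The next interval $J_{t+1}$ lies in some $H$ and is settled for the corresponding family. Consider a chosen move $(\ell,S,S')$. The sets $Y_\ell$ and $Y'_\ell$ are anticomplete, so their neighborhoods in $U(J_{t+1})$ are nested, by (S1) or because one of the sets is empty. If the neighborhood of $Y_\ell$ contains that of $Y'_\ell$, we change nothing. Otherwise we replace $Y_\ell$ by $Y'_\ell$, remove $\ell$ from $S$, and append it to $S'$. This exchanges the lengths of $S$ and $S'$, so there are still $q$ stacks of each length.

It remains to check the invariants. (I1) holds because there are at most $mr$ moves. (I2) holds because we kept the set with the larger neighborhood. (I3) holds because the moves share no stack and $S'$ is blocked for every vertex of $Y'_\ell$. Finally, (I4) holds because the new sets belong to a family for which $J_{t+1}$ is settled. This proves Lemma~\ref{lem:labels} and completes the proof of Theorem~\ref{thm:main}.\qed

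\section{Concluding Remarks}

We showed that outerstring graphs satisfy $\chi\le\omega^{O(\log\omega)}$. By a reduction in the style of Suk~\cite{Suk}, so do intersection graphs of unit segments. Every unit segment has vertical or horizontal extent greater than $1/2$. Assign each segment of the first kind to a line that it crosses, taken from a generic family of horizontal lines at spacing $1/2$. The segments assigned to one line form a grounded family on each side of it, so $F(\omega)^2$ colors suffice for them. Lines that are five or more steps apart can share colors. The second kind is symmetric, and we get $\chi\le10F(\omega)^2$.

Whether outerstring graphs are polynomially $\chi$-bounded remains open, as does the conjecture for grounded segments~\cite{DKMW}. Each application of Lemma~\ref{lem:narrow} in our proof loses only a polynomial factor. The logarithm in the exponent arises because this loss recurs every time the clique number drops by a constant factor. A polynomial bound along these lines would have to pay for all of those steps together.

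\end{document}
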